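\documentclass{article}

\usepackage{amsfonts, amsmath, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Byp}{Byp}

\begin{document}

\title{The string homology of a disc, by shortening chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Mathews and Schoenfeld identified the string homology of a disc with $2n$ alternating marked points with the space of sutures modulo the bypass relation, and hence with the sutured Floer homology of a solid torus. We give a short direct proof. Place the marked points on a line and filter by total chord length. One involution then cancels all generators except $2^{n-1}$ sets of sutures, and bypasses shorten all other sutures to these. The ``infinity'' homology is obtained from the ``hat'' homology by the K\"unneth formula.
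\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of a theorem of Mathews and Schoenfeld \cite{MS}, which computes the homology of a complex of curves on a disc and recognises the answer as a sutured Floer homology group.

\subsection{Resolving crossings on a disc}

Let $F$ consist of $2n$ points on $\partial D^2$, labelled alternately ``in'' and ``out''. Collections of oriented immersed curves with boundary $F$ generate chain complexes over $\Z_2$, in which the boundary of a picture is the sum of all ways of resolving one crossing. There are two versions, with homologies $\widehat{HS}$ and $HS^\infty$.

\begin{thm}[Mathews--Schoenfeld]
\label{thm:rough}
There are isomorphisms
\[
\widehat{HS}(D^2,F) \cong \frac{\Z_2 \langle \text{sutures} \rangle}{\text{bypass relation}}
\cong SFH(D^2 \times S^1, F \times S^1) \cong (\Z_2 \0 \oplus \Z_2 \1)^{\otimes (n-1)},
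\]
and $HS^\infty(D^2,F) \cong \Z_2[U,U^{-1}] \otimes \widehat{HS}(D^2,F)$.
\end{thm}

The full statements, with maps and gradings, are theorems \ref{thm:hat} and \ref{thm:infty}.

The idea is to put $F$ on a line and draw the arcs as semicircles, each pointing left or right. Resolving a crossing of two oppositely directed arcs reduces the total length, so to leading order the rightward arcs do not interact with the leftward ones. If two rightward arcs overlap, exchanging the starting points of the first two that do so is a contracting homotopy, again to leading order. What survives are the diagrams in which no two rightward arcs overlap. These have no crossings, and each is described by $n-1$ bits.

\subsection{Relations to earlier work}

The proof in \cite{MS} is an induction on $n$. It constructs creation and annihilation operators between the complexes for different $n$. It proves that certain classes span by a three-strand ``crossed wires'' lemma, and that they are independent by a separate argument with annihilation operators. To see that bypasses give all the relations, it imports from \cite{M10} the dimension of the space of sutures modulo bypasses. The induction is then repeated for $HS^\infty$. The sequel \cite{M_annuli} also uses creation operators to add marked points, and we know of no other proof.

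Here $n$ stays fixed, and the operators, the crossed wires lemma, the imported dimension and the second induction are not needed. Spanning and independence come together from proposition \ref{prop:key}. We use two outside results: the Whitney--Graustein theorem, and the description of $SFH$ by chord diagrams (theorem \ref{thm:SFH}). Both are also used in \cite{MS}. The second enters only at the end, to translate the finished computation into Floer homology.

Several ingredients are borrowed. Our involution adapts the switching operation which Mathews and Schoenfeld use for \emph{non-alternating} markings; the new point is that, after filtering by length, it settles the alternating case too. Lemma \ref{lem:normal} extends their calculation for $n=1$ and includes their classification of spin homotopy classes, and lemma \ref{lem:boundary} is their observation. That overlapping parallel strands kill homology is familiar from the strands algebra of Lipshitz--Ozsv\'ath--Thurston \cite[section 4]{LOT}, which Mathews related to contact categories in \cite{M_strand}; in that setting Zhan \cite[section 3.2]{Zhan} uses a homotopy at the first overlap. Treating rightward and leftward arcs separately is usual when counting permutations by crossings \cite{Corteel}. Our surviving diagrams are the ``basic sutures'' of \cite{M_itsy} for a fan-shaped quadrangulation, and simplifying sutures by bypasses along an arc is a standard technique \cite{HKM, M_itsy}. All that we need of these ideas is proved below.

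Section \ref{sec:complex} recalls the definitions and states the theorems. Section \ref{sec:properties} rewrites both complexes in terms of matchings. Section \ref{sec:hat} contains the main argument and computes $\widehat{HS}$, and section \ref{sec:spin} deduces $HS^\infty$.

\section{The string complex}
\label{sec:complex}

The definitions follow \cite{MS}. Throughout, $n \geq 1$ and $F$ consists of $2n$ equally spaced points on the unit circle, numbered $1, \ldots, 2n$ anticlockwise. Odd points are ``in'' and even points are ``out''. Coefficients lie in $\Z_2$, and we drop $(D^2,F)$ from the notation.

\subsection{String diagrams and the differential}

A \emph{string diagram} is a compact oriented $1$-manifold immersed in $D^2$, whose arcs run from the odd points to the even points, using each point once. Arcs always meet $\partial D^2$ at right angles. A \emph{whirl} is the small loop made by a type I Reidemeister move. \emph{Spin homotopy} is generated by regular homotopy (that is, isotopy and Reidemeister moves of types II and III), together with the simultaneous insertion or deletion of one clockwise and one anticlockwise whirl, anywhere in the diagram. All homotopies fix endpoints.

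\begin{defn}
The vector space $CS^\infty$ has as basis the spin homotopy classes of string diagrams. The vector space $\widehat{CS}$ has as basis the homotopy classes of string diagrams without closed curves; a diagram with a closed curve counts as $0$ there. In both, $\partial$ sends a diagram in general position to the sum, over its crossings, of the oriented resolution at that crossing.
\end{defn}

Lemma \ref{lem:normal} will show that $\partial$ is well defined. Then $\partial^2 = 0$, because two crossings can be resolved in two orders. The homologies are $HS^\infty$ and $\widehat{HS}$. The operator $U$ inserts two anticlockwise whirls, and makes $CS^\infty$ a module over $\Lambda = \Z_2[U,U^{-1}]$.

\subsection{Sutures and bypass triples}

A \emph{set of sutures} is an embedded string diagram whose complement is divided into two subsurfaces, $R_+$ on the left of every curve and $R_-$ on the right. As $F$ alternates, every diagram without crossings or closed curves is a set of sutures.

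Six points on a circle can be joined in three ways by a diameter and a chord on either side of it. A \emph{bypass triple} consists of three sets of sutures which agree outside a disc $D'$, and show these three patterns inside it. Write $\widehat{\Byp} \subset \widehat{CS}_{sut} \subset \widehat{CS}$ for the subspaces spanned by the sums of bypass triples and by the sets of sutures, respectively. Write $\Byp^\infty \subset CS^\infty_{sut} \subset CS^\infty$ for the corresponding $\Lambda$-submodules.

\subsection{Grading by Euler class}

The \emph{Euler class} $e$ of a string diagram is its total signed curvature divided by $\pi$. It is unchanged by spin homotopy and by resolving a crossing. An anticlockwise whirl or circle adds $2$ to it, so $U$ has degree $4$. For sutures, Gauss--Bonnet gives $2\chi(R_\pm) = \pm e + n + 1$, and so $e = \chi(R_+) - \chi(R_-)$.

We grade $\widehat{CS}$ by evaluating $e$ on a representative in which each arc is embedded. This is unambiguous, since embedded arcs with the same ends are isotopic. A subscript $e$ denotes a graded summand.

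\subsection{Statements of main theorems}

The following are theorems 3.3 and 3.4 of \cite{MS}. (Numbers refer to arXiv versions.)

\begin{thm}\
\label{thm:hat}
\begin{enumerate}
\item Inclusion induces an isomorphism $\widehat{CS}_{sut} / \widehat{\Byp} \To \widehat{HS}$.
\item There is an isomorphism $\widehat{HS} \cong (\Z_2 \0 \oplus \Z_2 \1)^{\otimes (n-1)}$.
\item Sending sutures to their contact elements induces an isomorphism $\widehat{HS} \To SFH(D^2 \times S^1, F \times S^1)$.
\end{enumerate}
All three preserve Euler class, where a word in $\0$ and $\1$ has class $\#\1 - \#\0$.
\end{thm}

\begin{thm}
\label{thm:infty}
There are isomorphisms of $\Lambda$-modules
\[
CS^\infty_{sut} / \Byp^\infty \cong HS^\infty \cong \Lambda \otimes \widehat{HS},
\]
the first induced by inclusion. Under the second, $HS^\infty_e \cong \bigoplus_{j \in \Z} U^j \widehat{HS}_{e-4j}$.
\end{thm}

Part (3) of theorem \ref{thm:hat} is a translation of part (1) by the following earlier result, which builds on \cite{HKM, Juhasz}. As in \cite{M10, MS}, we suppress the orientation reversal in the definition of contact elements, and $SFH_e$ is the spin-c summand corresponding to Euler class $e$.

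\begin{thm}[{\cite[proposition 1.12]{M10}}]
\label{thm:SFH}
Send each set of sutures without closed curves to the contact element of the tight contact structure on $(D^2 \times S^1, F \times S^1)$ which has that dividing set on a meridian disc. For each $e$ this induces an isomorphism $\widehat{CS}_{sut,e} / \widehat{\Byp}_e \To SFH_e(D^2 \times S^1, F \times S^1)$.
\end{thm}

\section{Properties of the string complexes}
\label{sec:properties}

\subsection{Matchings and a normal form}

We draw the disc as the upper half plane, with $F = \{1, \ldots, 2n\}$ on the real axis. A generator of $\widehat{CS}$ is just a \emph{matching}: a bijection $s$ from the odd points to the even points. We draw it as $n$ semicircles, called \emph{chords}, each running from its \emph{tail} $p$ to its \emph{head} $s(p)$. (Any triple points are perturbed away.)

Let $\tau_{xy} s$ be $s$ with the heads $x$ and $y$ exchanged. If the chords ending at $x$ and $y$ cross, resolving their crossing gives two embedded arcs, so the result is regularly homotopic to $\tau_{xy}s$. In particular it has the same Euler class as $s$, and
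\begin{equation}
\label{eq:d}
\partial s = \sum \tau_{xy} s, \qquad \text{summed over the pairs of heads $\{x,y\}$ whose chords cross.}
\end{equation}

For $k \in \Z$ and $m \geq 0$, let $t^k z^m s$ be the diagram $s$ together with $m$ small isolated anticlockwise circles and $|k|$ whirls, anticlockwise if $k>0$ and clockwise if $k<0$. Its Euler class is $e(s) + 2k + 2m$.

\begin{lem}
\label{lem:normal}
Each string diagram $\sigma$ is spin homotopic to exactly one $t^k z^m s$. If $\sigma$ is in general position, then in $CS^\infty$
\begin{equation}
\label{eq:dinfty}
\partial \sigma = t^k z^m \, \partial s + k \, t^{k-1} z^{m+1} s.
\end{equation}
\end{lem}

\begin{proof}
The Whitney--Graustein theorem says that two immersed circles in the disc, or two immersed arcs agreeing near their ends, are regularly homotopic if they have the same total curvature (\cite{Whitney}; for arcs see \cite{Smale}). So each component of $\sigma$ can be made a chord or a small anticlockwise circle, carrying some whirls. Spin homotopy moves whirls between components and cancels opposite ones, giving some $t^k z^m s$. This is unique, because $s$, $m$ and $e$ are invariants.

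Resolutions preserve $e$, so the class of a resolution of $\sigma$ is determined by its matching and its number of closed curves. Hence all crossings between two given distinct components have the same resolution. There is an odd number of them exactly when both components are arcs and their chords cross. This gives the first term. A self-crossing of a component resolves by splitting off a closed curve, giving $t^{k-1} z^{m+1} s$. Each move of a spin homotopy preserves the parity of the total number of self-crossings, so this number is $k$ mod $2$.
\end{proof}

Thus $\partial$ is well defined on $CS^\infty$. Setting $t=1$ and $z=0$ shows that it is well defined on $\widehat{CS}$, where it is given by \eqref{eq:d}, and that the natural projection $CS^\infty \To \widehat{CS}$ is a chain map.

\subsection{Bypass triples as boundaries}

\begin{lem}
\label{lem:boundary}
The sum of a bypass triple is a boundary in $CS^\infty$, and hence in $\widehat{CS}$.
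\end{lem}

\begin{proof}
Keep the common part outside $D'$, and fill $D'$ with all three diameters, perturbed to have three crossings. Resolving the crossing of two diameters gives, up to regular homotopy, the member of the triple containing the third. See figure \ref{fig:three}.
\end{proof}

In particular the three members have the same Euler class. Since sutures are cycles, the maps induced by inclusion in theorems \ref{thm:hat} and \ref{thm:infty} are well defined and graded.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.47, string/.style={thick, draw=red, ->}]
\foreach \x in {0,7.5,15,22.5} {
  \draw (\x+0.5,0) -- (\x+6.5,0);
  \foreach \j in {1,...,6} { \node[below] at (\x+\j,0) {\scriptsize $\j$}; }
}
\node at (-0.1,1) {$\partial$};
\draw [string] (1,0) arc (180:0:1.5);
\draw [string] (3,0) arc (180:0:1.5);
\draw [string] (5,0) arc (0:180:1.5);
\node at (3.5,-1.7) {$s$};
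\node at (7.25,1) {$=$};
\draw [string] (8.5,0) arc (180:0:2.5);
\draw [string] (10.5,0) arc (180:0:0.5);
\draw [string] (12.5,0) arc (0:180:1.5);
\node at (11,-1.7) {$Ws$};
\node at (14.75,1) {$+$};
\draw [string] (16,0) arc (180:0:0.5);
\draw [string] (18,0) arc (180:0:1.5);
\draw [string] (20,0) arc (0:180:0.5);
\node at (18.5,-1.7) {$v_{\0\1}$};
\node at (22.25,1) {$+$};
\draw [string] (23.5,0) arc (180:0:1.5);
\draw [string] (25.5,0) arc (0:180:0.5);
\draw [string] (27.5,0) arc (180:0:0.5);
\node at (26,-1.7) {$v_{\1\0}$};
\end{tikzpicture}
\caption{Three diameters and their bypass triple, drawn in the half plane. The labels are those of section \ref{sec:hat}: for $n=3$, the only thick matchings are $s$ and $Ws$.}
\label{fig:three}
\end{center}
\end{figure}

\subsection{Non-alternating case}

String homology is defined in \cite{MS} for more general marked surfaces, and shown to vanish when two adjacent marked points have the same label. We recall that argument, which needs no simplifying and is the model for ours. Let $W$ make the strands at those two points cross, close to the boundary. Resolving the new crossing undoes $W$, while resolving any other crossing commutes with $W$. So $\partial W + W \partial = 1$, in both the hat and infinity complexes.

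\section{Homology computation for discs}
\label{sec:hat}

\subsection{Thin matchings}

Call the interval $(i,i+1)$ a \emph{gap}, odd or even according to $i$. Counting the tails and heads among $1, \ldots, i$ shows that, for any matching,
\begin{equation}
\label{eq:flow}
\#\{\text{rightward chords over the gap}\} - \#\{\text{leftward chords over the gap}\} =
\begin{cases} 1 & i \text{ odd,} \\ 0 & i \text{ even.} \end{cases}
\end{equation}

\begin{defn}
A matching is \emph{thick} if some gap lies under at least two rightward chords, and \emph{thin} otherwise.
\end{defn}

Given a word $w = w_1 \cdots w_{n-1}$ in $\0$ and $\1$, form a matching $v_w$ as follows. Draw the leftward chord $2j+1 \to 2j$ whenever $w_j = \1$. The remaining points still alternate, beginning with ``in''; join them in consecutive pairs by rightward chords.

\begin{lem}
\label{lem:thin}
The thin matchings are exactly the $2^{n-1}$ matchings $v_w$. Each $v_w$ is a set of sutures, of Euler class $\#\1 - \#\0$.
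\end{lem}

\begin{proof}
Each $v_w$ is thin and has no crossings. Conversely, by \eqref{eq:flow} a leftward chord of a thin matching passes over no odd gap, so has the form $2j+1 \to 2j$. The rightward chords span disjoint intervals, so they pair the other points consecutively.

The unbounded region of $v_w$ is positive, and the region just below a chord is positive exactly when that chord is leftward. If $w$ has $r$ letters $\1$, then $e(v_w) = 1 + r - (n-r) = r - (n-1-r)$.
\end{proof}

\subsection{Cancelling the thick matchings}

The \emph{length} of a matching is $\ell(s) = \sum_p |s(p) - p|$. Let $A(s) \subset F$ be the set of endpoints of its rightward chords.

Two crossing chords have ends $ac$ and $bd$, where $a<b<c<d$. If they point the same way, they resolve to $ad$ and $bc$, both still pointing that way; so $\ell$ and $A$ are unchanged. If they point opposite ways, they resolve to $ab$ and $cd$, and $\ell$ drops by $2(c-b)$. Splitting \eqref{eq:d} accordingly, we have
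\[
\partial = \partial_0 + \partial_1, \qquad \text{where $\partial_0$ preserves $\ell$ and $A$, and $\partial_1$ strictly decreases $\ell$.}
\]

\begin{prop}
\label{prop:key}
The classes of the thin matchings form a basis of $\widehat{HS}$.
\end{prop}

\begin{proof}
The thin matchings span a subcomplex $T$ with zero differential. So it suffices to show that $\widehat{CS}/T$, which has the thick matchings as a basis, is acyclic.

Let $s$ be thick. Read $A(s)$ from left to right, counting $+1$ at each odd point and $-1$ at each even point. The running total is the number of rightward chords overhead. Let $q$ be the point at which it first reaches $2$, and let $p$ be the preceding point of $A(s)$. Then $p$ and $q$ are both tails, and they depend only on the set $A(s)$. Define $Ws$ by exchanging the tails $p$ and $q$. The heads of these two chords lie beyond $q$, so both chords remain rightward, and $W$ preserves $A$, $\ell$ and thickness. We claim that
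\begin{equation}
\label{eq:homotopy}
\partial_0 W s + W \partial_0 s = s.
\end{equation}

Name each chord by its head. On every term of $\partial_0 s$, the map $W$ exchanges the same tails $p,q$ as it does on $s$; and exchanging tails commutes with exchanging heads. So $W \partial_0 s$ and $\partial_0 W s$ are both sums of terms $\tau_{xy} W s$, taken over the pairs $\{x,y\}$ of like-directed chords which cross in $s$ and in $Ws$ respectively. Now $W$ leaves the leftward chords alone, and among the ends of the rightward chords it only transposes two neighbours. Hence these two lists differ in exactly one pair: the chords with tails $p$ and $q$, which cross in one of $s$, $Ws$ and are nested in the other. The term for this pair is $s$, proving \eqref{eq:homotopy}.

On $\widehat{CS}/T$ we therefore have $\partial W + W \partial = 1 + N$, where $N = \partial_1 W + W \partial_1$ strictly decreases length and so is nilpotent. The chain map $1+N$ is thus both invertible and null-homotopic, and $\widehat{CS}/T$ is acyclic.
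\end{proof}

\subsection{Shortening by bypasses}

\begin{lem}
\label{lem:shorten}
A thick matching without crossings forms a bypass triple with two shorter matchings without crossings.
\end{lem}

\begin{proof}
By \eqref{eq:flow}, a gap under two rightward chords lies under at least three chords. These are nested. Let $aa'$, $bb'$, $cc'$ be the lowest three, where $a<b<c<c'<b'<a'$, and let $D'$ be a narrow neighbourhood of a vertical segment over the gap which crosses just these three. The other two members of the bypass triple in $D'$ replace them by
\[
ab, \ ca', \ c'b' \qquad \text{and} \qquad bc, \ ac', \ b'a'.
\]
No closed curve appears, and the length drops by $2(c'-b)$ and $2(b'-c)$ respectively.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:hat}]
By repeated use of lemma \ref{lem:shorten}, the $v_w$ span $\widehat{CS}_{sut}/\widehat{\Byp}$. By proposition \ref{prop:key}, the map to $\widehat{HS}$ takes this spanning family to a basis, so it is an isomorphism. This is (1). Sending $v_w$ to $w_1 \otimes \cdots \otimes w_{n-1}$ gives (2), and preserves Euler class by lemma \ref{lem:thin}. Part (3) follows from (1) and theorem \ref{thm:SFH}.
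\end{proof}

\section{Discs with spin}
\label{sec:spin}

\subsection{Closed sutures}

Sutures with closed curves are not zero in $CS^\infty$, but the bypass relation removes them.

\begin{lem}
\label{lem:closed}
A set of sutures $\Gamma$ containing a closed curve lies in $\Byp^\infty$.
\end{lem}

\begin{proof}
Let $\gamma$ be an innermost closed curve, bounding a disc $E$. Since $\Gamma$ contains arcs, the region just outside $\gamma$ also borders another suture $\delta$. Let $D'$ be a narrow neighbourhood of an embedded path which cuts $E$ in half, runs through that region, and crosses $\delta$. Each of the other two members of the bypass triple in $D'$ has a circle around one half of $E$, while the other half is absorbed into a finger of $\delta$. So both are isotopic to $\Gamma$, and the triple has sum $3\Gamma = \Gamma$.
\end{proof}

\subsection{Splitting the complex}

\begin{proof}[Proof of theorem \ref{thm:infty}]
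Lemma \ref{lem:normal} says precisely that $CS^\infty$ is a tensor product of complexes
\[
CS^\infty = P \otimes \widehat{CS}, \qquad P = \Z_2[t,t^{-1},z], \qquad \partial_P = z \frac{d}{dt},
\]
with $U$ acting as $t^2$. Each element of $P$ is uniquely $f + tg$ with $f,g \in \Lambda[z]$, and $\partial_P(f+tg) = zg$. So $H(P) = \Lambda[z]/z\Lambda[z] = \Lambda$. The K\"unneth formula over $\Z_2$ gives $HS^\infty \cong \Lambda \otimes \widehat{HS}$ as $\Lambda$-modules, with the classes of the $v_w$ as a basis over $\Lambda$. The formula for $HS^\infty_e$ follows, as $U$ has degree $4$.

By lemmas \ref{lem:closed} and \ref{lem:shorten}, the $v_w$ generate $CS^\infty_{sut}/\Byp^\infty$ over $\Lambda$. The map to $HS^\infty$ takes these generators to a basis, so it is an isomorphism.
\end{proof}

\end{document}
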